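\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The analyticity strip]{On the analyticity strip for the Euler and Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove upper bounds for the radius $\delta(t)$ of spatial analyticity of three-dimensional periodic flows. They show that, after an arbitrarily small random perturbation, a real singularity has to be announced by complex ones, which is the premise of the analyticity strip method. For the Euler equations with a datum perturbed in the class of radius~$\rho$, we obtain $\delta(t)\|\nabla A(t)\|_{L^\infty}\le\rho$ at all times, where $A$ is the back-to-labels map. Hence a finite $T$ is a blow-up time exactly when $\int_0^T\delta^{-2}\,dt=\infty$. For the Euler and Navier--Stokes equations with any smooth datum and a weak smooth random force on finitely many modes, we show that $1/\delta(t)$ bounds the active wavenumbers at most times, up to a logarithmic factor. In particular, a blow-up forces $\delta(t)\le(T-t)^\gamma$, for every $\gamma<2/5$, outside a very thin set of times.
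\end{abstract}
\maketitle

\noindent{\em Keywords}: Euler equations, Navier--Stokes equations, analyticity, complex singularities

\noindent{\em Mathematics Subject Classification}: 35Q31, 35Q30, 35A20, 35B44

\section{Introduction}
In this paper, we ask whether the complex singularities of an incompressible flow must approach the real domain when the flow develops small scales or blows up.

Analytic solutions have mostly been studied through lower bounds on the radius of analyticity~$\delta(t)$. Bardos, Benachour, and Zerner~\cite{BBZ,BB} showed that an analytic Euler flow stays analytic for its whole lifespan. Explicit rates were found by Levermore and Oliver~\cite{LO} and by Kukavica and Vicol~\cite{KV}; the main factor in the bound of~\cite{KV} is $\exp(-C\int_0^t\|\nabla u\|_{L^\infty})$. For the Navier--Stokes equations, see \cite{FT,GK,HS}. Recently, Kukavica, Lombardo, and Sammartino~\cite{KLS} treated data which are analytic only near a boundary, and Ingimarson, Kukavica, and Sammartino~\cite{IKS} proved the persistence of conormal analyticity.

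The first motivation given in~\cite{KLS} is the analyticity strip method of Sulem, Sulem, and Frisch~\cite{SSF}. One reads $\delta(t)$ from the tail of the computed spectrum and declares the flow regular for as long as $\delta(t)$ stays away from zero. The method has been a standard test for blow-up since the computations of the Taylor--Green vortex in~\cite{BMO}; see \cite{FMB,BuB,CGSS}. The recent constructions of singular Euler flows \cite{CH,OAI,ABC} give a further reason to ask what this test detects.

The theorem of~\cite{BB} is usually quoted as its justification. That theorem shows that the vanishing of $\delta$ implies a blow-up. The test relies on the converse, which does not follow from it. Indeed, the Cauchy--Kowalevskaya existence time depends on the size of the solution in a complex strip, and this size might diverge while the strip keeps its width. This does happen for the infinite-energy solution of Childress and Spiegel recalled in~\cite{FMB}. Bustamante and Brachet~\cite[Hypothesis~3]{BuB} obtain a blow-up criterion by working with a decay rate for which the spectrum is bounded with a time-independent constant. Such a rate could a priori be much smaller than the distance to the nearest complex singularity.

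What is needed is an \emph{upper} bound for $\delta(t)$ in terms of the real flow. The upper bounds that we have found in the literature concern explicit solutions~\cite{CKV} or modified equations~\cite{HS}. There is also an obstruction. The shear flow of DiPerna and Majda~\cite{DM} (see also~\cite{BT}),
\begin{equation}\label{shear}
 u=\bigl(\sin x_2,\;0,\;\sin(x_1-t\sin x_2)\bigr),
\end{equation}
solves the Euler equations, develops arbitrarily small scales, and is entire at all times.

We prove that an arbitrarily small random perturbation removes this obstruction. In Theorem~\ref{T1}, we perturb the datum of the unforced Euler equations and find that the strip shrinks at least as fast as the fluid is compressed. In Theorem~\ref{T2}, the datum is arbitrary, viscosity is allowed, and the perturbation is a smooth force on a fixed finite set of modes. Such a force has no complex singularities, so for an entire datum all of them must be produced by the nonlinearity.

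We now describe the proofs. For Theorem~\ref{T1}, we use the high modes of the datum as tracers, which we follow by the geometric optics of \cite{FV,LH}. The rest of the solution could cancel them at some instant. An entropy count excludes this, for all times at once. The use of random coefficients to prevent analytic continuation goes back to Steinhaus~\cite{S}.

Viscosity destroys the tracers, and Theorem~\ref{T2} needs a different argument. Its aim is to turn mere holomorphy in a strip into a bound. The model is Clunie's lemma~\cite{C}: a holomorphic solution cannot be very large if an expression quadratic in it is only as large as a linear one. The expression $\PP(u\cdot\nabla u)$ cannot serve, since it vanishes on all steady flows. We use instead second-order brackets of the equation with the forced modes; brackets of this kind are familiar from the theory of degenerate noise~\cite{EM}. We show that they control $|u|$ at every complex point. The nonlocal pressure is removed by a dimension count, as there are fewer jets of harmonic functions than of arbitrary ones. A Remez inequality spreads holomorphy from a set of forces of small probability to a whole cube of forces, and this bounds the brackets. Each application improves the bound on $u$ by a fixed power, and we iterate.

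\section{The set up and the main results}
On $\TT^3=(\mathbb R/2\pi\ZZ)^3$, we consider
\begin{equation}\label{NS}
 \partial_tu-\nu\Delta u+\PP(u\cdot\nabla u)=f,\qquad \nabla\cdot u=0,\qquad u|_{t=0}=u_0,
\end{equation}
where $\PP$ is the Leray projector and $\nu\in[0,1]$. All data are real, smooth, and divergence-free. We denote by $[0,T)$ the maximal interval of existence of the smooth solution, by $\omega$ its vorticity, and by $A(t,\cdot)$ the inverse of its flow map. The radius $\delta(t)\in[0,\infty]$ is the supremum of the $y$ such that $u(t)$ extends holomorphically to $\{|\im z|<y\}$. Vectors carry the Euclidean norm and matrices the operator norm. We write $\|\cdot\|$ for the normalized $L^2$ norm, and $\Pi_N$ for the projection on the frequencies $|k|>N$.

Given $\rho>0$, let
\begin{equation}\label{g}
 g(x)=\sum_{k\in\ZZ^3,\;k_1>0}e^{-\rho|k|}\,\eta_k\,b_k\cos(k\cdot x),
 \qquad b_k=\frac{(k_2,-k_1,0)}{(k_1^2+k_2^2)^{1/2}},
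\end{equation}
where the $\eta_k$ are independent and uniformly distributed in $[-1,1]$.

\begin{theorem}\label{T1}
Let $\nu=0$ and $f=0$, and fix $\rho>0$ and a datum $u_*$. With probability one, the following holds for every entire datum $v$ and every $\ep\neq0$. The solution with $u_0=u_*+v+\ep g$ satisfies
\begin{equation}\label{main1}
 \delta(t)\,\|\nabla A(t)\|_{L^\infty}\le\rho
 \quad\text{and}\quad
 \delta(t)^2\,\|\omega(t)\|_{L^\infty}\le\rho^2\|\omega_0\|_{L^\infty}
\end{equation}
for all $t\in[0,T)$. If $T<\infty$, then $\int_0^T\delta(t)^{-2}\,dt=\infty$.
\end{theorem}

If $u_*$ is analytic, then $\delta^{-2}$ is bounded on compact subsets of $[0,T)$ by \cite{BB,KV}. Thus the divergence of the integral characterizes the blow-up time. The constant in \eqref{main1} cannot be lowered, since for $u_*=0$ there is almost surely equality at $t=0$.

For the second result, fix a basis $e_1,\dots,e_J$ of the real divergence-free trigonometric polynomials with frequencies in $\{-5,\dots,5\}^3\setminus\{0\}$, normalized by $\sum_{j,k}e^{2|k|}|\hat e_j(k)|\le1$. Let $\chi(s)=e^{-1/(s(1-s))}$ on $(0,1)$ and $\chi=0$ elsewhere, and set
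\begin{equation}\label{f}
 f(t,x)=\ep\sum_{l\ge1}\sum_{i\ge0}\sum_{j=1}^J e^{-l^3}\,\xi_{lij}\,\chi(2^lt-i)\,e_j(x),
\end{equation}
where the $\xi_{lij}$ are independent and uniformly distributed in $[-1,1]$. We call $l$ the level of~$\xi_{lij}$. Every realization of $f$ is smooth, and each of its derivatives is bounded by a deterministic multiple of~$\ep$.

\begin{theorem}\label{T2}
There is an absolute constant $Q_0$ with the following property. Let $Q\ge Q_0$, let $\ep\in[1/Q,1]$, and let $\nu=0$ or $\nu\in[1/Q,1]$. Let $u$ solve \eqref{NS} with the force \eqref{f} and any datum of zero mean with $\|u_0\|\le Q$. Then there is a random set of times $\mathcal E_Q$, of expected Lebesgue measure at most $1/Q$, such that
\begin{equation}\label{main2}
 \bigl\|\Pi_{\sigma^{-1}(\log Q)^9}\,u(t)\bigr\|_{H^{\log Q}}\le\frac1Q
\end{equation}
whenever $t<\min\{T,Q\}$, $t\notin\mathcal E_Q$, and $1/Q\le\sigma\le\min\{\delta(t),1\}$.
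\end{theorem}

No bound on $u$ in the complex domain is assumed. For such $t$ and $\sigma$, and all $m\le\log Q$, we get
\[
 \|\nabla^mu(t)\|\le\bigl(\sigma^{-1}(\log Q)^{9}\bigr)^m\|u(t)\|+Q^{-1}.
\]
Thus a real length scale of the flow forces a complex singularity at a comparable distance, up to logarithms of the Reynolds number and of the noise amplitude. The flow \eqref{shear} shows that both \eqref{main1} and \eqref{main2} are false for $\ep=0$.

\begin{corollary}\label{C1}
Let $\nu\in[0,1]$ and $\ep\in(0,1]$, and let $u$ solve \eqref{NS} with the force \eqref{f} and any datum of zero mean. Almost surely on the event $T<\infty$, for all $0<\gamma<2/5$ and $a\geq1$,
\[
 \bigl|\{t\in(T-\tau,T):\ \delta(t)>(T-t)^\gamma\}\bigr|=O(\tau^a)
 \quad\text{as }\tau\to0 .
\]
\end{corollary}

\section{Function spaces}
\subsection{Analytic norms}
For $v=\sum_k\hat v(k)e^{ik\cdot x}$ and $y\ge0$, we set
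\[
 |v|_y=\sum_ke^{y|k|}|\hat v(k)|,\qquad [v]_y=\sup_ke^{y|k|}|\hat v(k)|,
\]
and $\|v\|_{H^m}=\|(1+|D|)^mv\|$. Thus $\delta(t)$ is the supremum of the $y$ for which $|u(t)|_y<\infty$. For $0<\beta\le\min\{y,1\}$, we have
\begin{equation}\label{norms}
\begin{gathered}
 {[v]_y}\le\sup_{|\im z|\le y}|v(z)|\le|v|_y,\qquad
 |\partial^\alpha v|_{y-\beta}\le C_\alpha\beta^{-|\alpha|-3}[v]_y,\\
 |\PP(v\cdot\nabla w)|_y\le|v|_y\,\bigl||D|w\bigr|_y .
\end{gathered}
\end{equation}
We say that $v$ is \emph{$R$-regular} if $|v|_{1/R}\le R$. This property is preserved when $R$ increases. We use the following form of the Cauchy--Kowalevskaya theorem.

\begin{lemma}\label{CK}
Let $R\ge4$ and $|f(s)|_1\le2$. If $u(t_0)$ is $R$-regular, then the solution exists and is $2R$-regular on $[t_0,t_0+R^{-3}]$. For $\nu=0$, the same holds backward in time. If the force is affine in finitely many real parameters and obeys the same bound on a complex polydisc centered at $0$, then the solution extends holomorphically to the polydisc and is $2R$-regular there.
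\end{lemma}

\begin{proof}
With $y(s)=1/R-2R(s-t_0)$, the Galerkin approximations, real or complex, satisfy
$\frac{d}{ds}|u|_y\le(|u|_y-2R)\,||D|u|_y+2$.
Hence $|u|_y\le2R$ and $y\ge1/(2R)$ on the interval. For real parameters they converge to the smooth solution, and Vitali's theorem gives the extension.
\end{proof}

\subsection{Polynomial inequalities}
Let $P$ be a polynomial of degree at most $D$. On an interval of length $h$, Markov's inequality states that $\sup|P'|\le2D^2h^{-1}\sup|P|$. The Brudnyi--Ganzburg inequality~\cite{BG} states that
\begin{equation}\label{BG}
 \sup_{[-1,1]^m}|P|\le(4m/\lambda)^D\sup_E|P|
\end{equation}
for every $E\subset[-1,1]^m$ of relative measure $\lambda>0$. Both hold for complex coefficients, as one sees by taking the real part of $e^{i\theta}P$.

\section{The analytic estimates}
We state here the three main estimates, which are proven in Section~\ref{proofs}. The first one says that a group of high modes of the datum is visible at time $t$ at the compressed frequency.

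\begin{proposition}\label{P1}
Let $\Lambda\ge1$ and $\mu,\theta_0>0$, and let $\zeta$ be a unit vector with $\zeta_1>0$. There exist $\theta\in(0,\theta_0)$, $L\in\mathbb N$, and $c,K_0>0$ such that, for $K\ge K_0$, the set
\[
 Z_K=\{k\in L\ZZ^3:\ |k-K\zeta|\le\theta K\}
\]
lies in $\{k_1>0\}$ and has the following property. Let $u$ and $u'$ be unforced Euler flows on $[0,t]$, where $t\le\Lambda$, bounded by $\Lambda$ in $W^{6,\infty}$. Assume that the back-to-labels map of $u$ satisfies
\begin{equation}\label{stretch}
 \|\nabla(\zeta\cdot A)(t)\|_{L^\infty}\ge\mu+1/\Lambda ,
\end{equation}
and that
\[
 u'(0)-u(0)=\sum_{k\in Z_K}a_kb_k\cos(k\cdot x)+w_0,\qquad |a|+\|w_0\|\le c,
\]
where the $a_k$ are real and $|a|$ is their $\ell^2$ norm. Then
\[
 c\,|a|\le\|\Pi_{\mu K}(u'-u)(t)\|+\|w_0\| .
\]
\end{proposition}

Next, let $B(v,w)=\PP(v\cdot\nabla w+w\cdot\nabla v)$. For a divergence-free field $u$, we set
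\begin{equation}\label{bracket}
 V=\PP(u\cdot\nabla u),\qquad \mathcal C(e)=B(u,B(u,e))-B(V,e).
\end{equation}
The brackets $\mathcal C(e_j)$ are quadratic in $u$. They cannot all be depleted at a point where $u$ is large.

\begin{lemma}\label{L1}
Let $u$ be periodic, divergence-free, and holomorphic in $\{|\im z|<y\}$, where $y\le1$. Assume that at some point $z$ of this strip
\[
 |\partial^\alpha u(z)|\le H,\qquad|\partial^\alpha V(z)|\le H^2,\qquad
 |\partial^\alpha\mathcal C(e_j)(z)|\le S
\]
for all $|\alpha|\le9$ and all $j$. Then $|u(z)|^{168}\le CH^{166}S$, with an absolute constant~$C$.
\end{lemma}

The third estimate concerns the force \eqref{f}. Given a time $t$ and an integer $n$, let
\[
 R=2^n,\qquad t_0=t-R^{-3}\ge0 .
\]
We call $\xi_{lij}$ \emph{free} if $l\ge n^2$ and $t_0\le i2^{-l}<t$, and \emph{frozen} otherwise. The solution up to time $t_0$ depends only on the frozen variables. If $u(t_0)$ is $R$-regular, then by Lemma~\ref{CK} the solution exists up to time $t$ for all values of the free variables. We denote by $\tilde u$ the solution for which they all vanish.

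\begin{proposition}\label{P2}
Let $n$ exceed an absolute constant, and let $\nu\in[0,1]$ and $\ep,\sigma\in[1/R,1]$. Fix the frozen variables, and assume that $u(t_0)$ is $R$-regular. Then
\begin{equation}\label{close}
 |u(t)-\tilde u(t)|_{1/(2R)}\le4Re^{-n^6/2}
\end{equation}
for all values of the free variables. If $|u(t)|_\sigma<\infty$ with probability greater than $2^{-n^2}$ with respect to the free variables, then
\begin{equation}\label{apriori}
 [\tilde u(t)]_{\sigma/4}\le e^{n^8}.
\end{equation}
\end{proposition}

\section{Euler equations}
\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that $\delta(t)\|\nabla A(t)\|_{L^\infty}>\rho$ for some $v$, $\ep$, and $t<T$. Then there are positive rationals $\sigma$ and $\mu$ with $\alpha=\sigma\mu>\rho$, a rational unit vector $\zeta$ with $\zeta_1>0$, and an integer $\Lambda$ such that \eqref{stretch} holds and
\begin{equation}\label{witness}
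 t\le\Lambda,\quad \Lambda^{-1}\le|\ep|\le\Lambda,\quad
 \sup_{[0,t]}\|u\|_{W^{6,\infty}}\le\Lambda,\quad|u(t)|_\sigma\le\Lambda .
\end{equation}
There are countably many choices of $(\sigma,\mu,\zeta,\Lambda)$, so we fix one. We apply Proposition~\ref{P1} with $\theta_0=\min\{1/2,\alpha/\rho-1\}$, so that $\gamma=\alpha-\rho(1+\theta)>0$.

Let $\rho_1$ be a large number, chosen below in terms of these quantities. Every entire $v$ satisfies $|v|_{\rho_1}\le H$ for some integer $H$, which we also fix. Let $E$ be the set of sequences $\eta$ which admit a \emph{witness}, that is, a triple $(t,\ep,v)$ with $|v|_{\rho_1}\le H$ for which \eqref{stretch} and \eqref{witness} hold. By the Arzel\`a--Ascoli theorem, $E$ is closed in the product topology. We show that it has probability zero.

For large $K$, divide the set of triples with $t,|\ep|\le\Lambda$ and $|v|_{\rho_1}\le H$ into cells of diameter at most $e^{-\alpha K}$ for the distance $|t-t'|+|\ep-\ep'|+\|v-v'\|$. Since $\|\Pi_{2\alpha K/\rho_1}v\|\le He^{-2\alpha K}$, it suffices to discretize $t$, $\ep$, and the coefficients $\hat v(k)$ with $|k|\le2\alpha K/\rho_1$, using the mesh $e^{-2\alpha K}$. The number of cells is thus at most $\exp(C_0\alpha^4K^4\rho_1^{-3})$, with $C_0$ absolute.

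Let $\eta,\eta'\in E$ agree outside $Z_K$ and have witnesses $(t,\ep,v)$ and $(t',\ep',v')$ in the same cell. We may assume that $t\le t'$. For large $K$, the corresponding solutions satisfy the hypotheses of Proposition~\ref{P1} on $[0,t]$, with
\[
 a_k=\ep e^{-\rho|k|}(\eta_k'-\eta_k),\qquad \|w_0\|\le Ce^{-\alpha K}.
\]
By \eqref{witness} and the equation,
\[
 \|\Pi_{\mu K}(u'-u)(t)\|\le\|\Pi_{\mu K}u(t)\|+\|\Pi_{\mu K}u'(t')\|+C|t-t'|\le Ce^{-\alpha K}.
\]
The proposition gives $|\eta_k'-\eta_k|\le Ce^{-\gamma K}\le e^{-\gamma K/2}$ for every $k\in Z_K$. Since $Z_K$ has at least $(\theta K/L)^3$ elements, Fubini's theorem bounds the probability of $E$ by
\[
 \exp\Bigl(C_0\alpha^4K^4\rho_1^{-3}-\tfrac12\gamma\theta^3L^{-3}K^4\Bigr).
\]
We choose $\rho_1$ so that the exponent is negative, which does not involve $H$, and let $K\to\infty$. This proves the first inequality in~\eqref{main1}.

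As $\det\nabla A=1$, we have $|(\nabla A)^{-1}|\le|\nabla A|^2$. The Cauchy formula $\omega=(\nabla A)^{-1}\omega_0\circ A$ then gives the second inequality. Finally, $T<\infty$ implies $\int_0^T\|\omega\|_{L^\infty}\,dt=\infty$ by~\cite{BKM}, and the last assertion follows.
\end{proof}

\section{The forced Euler and Navier--Stokes equations}
\begin{proof}[Proof of Theorem~\ref{T2}]
Define $n_0$ by $Q^{18}\le2^{n_0}<2Q^{18}$. We put $[0,2Q^{-16}]$ in $\mathcal E_Q$ and consider only later times. The energy identity and $\|f\|\le1$ give
\begin{equation}\label{energy}
 \|u(t)\|\le2Q\quad\text{for }t<\min\{T,Q\},\qquad
 \nu\int_0^{\min\{T,Q\}}\|\nabla u\|^2\,dt\le3Q^2 .
\end{equation}

Fix $t\le Q$. For $n\ge n_0$ and a power of two $\sigma'\in[1/(4Q),1]$, consider the event that $t_0<T$, that $u(t_0)$ is $2^n$-regular, that $|u(t)|_{\sigma'}<\infty$, and that $[\tilde u(t)]_{\sigma'/4}>e^{n^8}$. Conditioning on the frozen variables and using Proposition~\ref{P2}, we see that its probability is at most $2^{-n^2}$. We put $t$ in $\mathcal E_Q$ if one of these events occurs. By Fubini's theorem, this adds at most $CQ(\log Q)2^{-n_0^2}$ to the expected measure.

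Let $t$ be a remaining time, and let $\sigma$ be as in the statement. Choose a power of two $\sigma'\in[\sigma/4,\sigma/2]$, so that $|u(t)|_{\sigma'}<\infty$. We claim that, apart from a further small set of times,
\begin{equation}\label{claim}
 u(t-2^{-3n_0})\text{ is $2^{n_0}$-regular}.
\end{equation}

\emph{The viscous case.} By \eqref{energy}, we have $\|\nabla u(s)\|\le Q^3$ outside a set of times $s$ of measure at most $3Q^{-3}$. For such $s$, the Gevrey estimate of Foias and Temam~\cite{FT} shows that $Y(\tau)=1+\|e^{\nu\tau|D|}\nabla u(s+\tau)\|^2$ satisfies $Y'\le C\nu^{-3}Y^3$ for $\tau\le1$. Therefore $Y(Q^{-16})\le4Q^6$. Since $\nu\ge1/Q$, the Cauchy--Schwarz inequality gives $|u(s+Q^{-16})|_{Q^{-18}}\le CQ^{3+17/2}\le Q^{18}$. Thus \eqref{claim} holds after we add to $\mathcal E_Q$ a set of measure at most $3Q^{-3}$.

\emph{The inviscid case.} Let $n\ge n_0$ be the least integer such that $u(t)$ is $2^{n-1}$-regular. It exists because $\delta(t)>0$. By Lemma~\ref{CK}, applied backward, $u(t_0)$ is $2^n$-regular for $t_0=t-2^{-3n}$. As $t\notin\mathcal E_Q$, we have $[\tilde u(t)]_{\sigma'/4}\le e^{n^8}$. We use this bound for frequencies above $N=16n^8/\sigma'$, and the bound $\|\tilde u(t)\|\le2Q$ for the others, obtaining
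\[
 |\tilde u(t)|_{1/N}\le CQN^{3/2}\le Cn^{12}Q^{5/2}.
\]
Since $2^n\ge Q^{18}$, it follows that $\tilde u(t)$ is $2^{n-4}$-regular. Lemma~\ref{CK}, applied backward to $\tilde u$, shows that $u(t_0)=\tilde u(t_0)$ is $2^{n-3}$-regular. Applied forward to $u$, it shows that $u(t)$ is $2^{n-2}$-regular. By minimality, $n=n_0$, and \eqref{claim} follows.

In both cases, the expected measure of $\mathcal E_Q$ is at most $1/Q$. For $t\notin\mathcal E_Q$, we have \eqref{close} and $[\tilde u(t)]_{\sigma'/4}\le e^{n^8}$ with $n=n_0$. Let $m=\log Q$ and $N_1=\sigma^{-1}(\log Q)^9$, and note that $m\le n_0\le27\log Q$. Then
\begin{align*}
 \|u(t)-\tilde u(t)\|_{H^m}&\le\exp\bigl(Cn_0^2-n_0^6/2\bigr),\\
 \|\Pi_{N_1}\tilde u(t)\|_{H^m}&\le\sum_{|k|>N_1}(1+|k|)^me^{n_0^8-\sigma|k|/16}
 \le\exp\Bigl(2n_0^8-\frac{(\log Q)^9}{32}\Bigr).
\end{align*}
Both quantities are less than $1/(2Q)$ for large $Q$, which gives~\eqref{main2}.
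\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
By the Borel--Cantelli lemma, almost surely $|\mathcal E_Q|\le Q^{-1/2}$ for all sufficiently large powers of two~$Q$. Fix $s>5/2$ with $\gamma s<1$. The standard inequality $\frac d{dt}\|u\|_{H^s}\le C\|u\|_{H^s}^2+C$ gives $\|u(t)\|_{H^s}\ge c/(T-t)$ near~$T$.

For small $\tau$, take a power of two $Q\in[\tau^{-2a},2\tau^{-2a})$. Suppose that $t\in(T-\tau,T-\tau/2]\setminus\mathcal E_Q$ and $\delta(t)>(T-t)^\gamma$. Then \eqref{main2}, with $\sigma=(\tau/2)^\gamma$, and the bound $\|u(t)\|\le\|u_0\|+T$ give
$\|u(t)\|_{H^s}\le C\tau^{-\gamma s}|\log\tau|^{9s}$.
This contradicts the lower bound. Hence the times in $(T-\tau,T-\tau/2]$ with $\delta(t)>(T-t)^\gamma$ have measure at most $\tau^a$. We conclude by summing over $\tau,\tau/2,\dots$.
\end{proof}

\section{Proofs of the analytic estimates}\label{proofs}
\subsection{Proof of Proposition~\ref{P1}}
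We may assume that $\|w_0\|\le|a|$. The constants $C$ depend on $\Lambda$, $\mu$, and $\zeta$, but not on the small parameter $r$, which is fixed at the end. We take $\theta=r^4$. Then we take $L$ and $K_0$ large and $c$ small, depending on~$r$.

Write $D_s=\partial_s+u\cdot\nabla$ and $(\nabla u)_{ij}=\partial_ju_i$. The difference $W=u'-u$ solves
\[
 D_sW+(\nabla u')W+\nabla q=0 .
\]
Since $u\cdot\nabla W-W\cdot\nabla u$ is divergence-free, we have $\|\nabla q\|\le C\|W\|$. The energy estimate gives $\|W\|\le C|a|$. By interpolation, $\|\nabla W\|_{L^\infty}\le r^4$ if $c$ is small.

Let $\Psi=\sum_{k\in Z_K}a_ke^{ik\cdot x}$, $\Phi=\Psi\circ A$, and $p=\nabla(\zeta\cdot A)$. Then $D_s\Phi=0$, $D_sp=-(\nabla u)^Tp$, and $C^{-1}\le|p|\le C$. Since $A$ preserves volume,
\begin{equation}\label{osc}
 \|\Phi\|=|a|,\qquad\|\nabla\Phi-iKp\Phi\|\le C\theta K|a| .
\end{equation}
Choose $x_*$ such that $p_*=p(t,x_*)$ satisfies $|p_*|\ge\mu+1/\Lambda$. Let $0\le\varphi\le1$ be a standard cutoff, supported in the ball of radius $r$ about $A(t,x_*)$ and equal to $1$ on the concentric ball of radius $r/2$. With $b_\zeta$ given by the formula in \eqref{g}, define $m$ by the linear equation
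\[
 D_sm=(\nabla u)^Tm-\lambda p,\qquad
 \lambda=\frac{m\cdot(\nabla u-(\nabla u)^T)p}{|p|^2},\qquad m(0)=\varphi b_\zeta .
\]
Then $m\cdot p=0$ at all times, $|m|+|\lambda|\le C$, and $|\nabla^jm|\le Cr^{-j}$ for $j\le4$. Moreover,
\[
 \frac d{ds}\int W\cdot m\,\Phi=-\int\bigl((\nabla W)W\cdot m+\nabla q\cdot m+\lambda W\cdot p\bigr)\Phi .
\]
By \eqref{osc}, the fields $\lambda p\Phi$ and $m\Phi$ differ, respectively, from
\[
 \frac1{iK}\nabla(\lambda\Phi)
 \quad\text{and}\quad
 \frac1{iK}\curl\Bigl(\frac{m\times p}{|p|^2}\,\Phi\Bigr)
\]
by at most $C(\theta+(rK)^{-1})|a|$ in $L^2$. The gradient is orthogonal to $W$, and the curl is orthogonal to~$\nabla q$. Therefore
\begin{equation}\label{pair}
 \Bigl|\frac d{ds}\int W\cdot m\,\Phi\Bigr|\le Cr^4|a|^2 .
\end{equation}

At $s=0$, we use $|b_k-b_\zeta|\le C\theta$ to write
\[
 \int W\cdot m\,\Phi=\frac12\int\varphi|\Psi|^2+\frac12\int\varphi\Psi^2+O\bigl(r^4|a|^2+\|w_0\|\,|a|\bigr).
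\]
The function $|\Psi|^2$ has period $2\pi/L$, which is much smaller than $r$. Hence the first integral on the right is at least $C^{-1}r^3|a|^2$. The spectrum of $\Psi^2$ lies in $|k|\ge K$, so the second is at most $|a|^2\sum_{|k|\ge K}|\hat\varphi(k)|\le r^4|a|^2$ in modulus.

At $s=t$, the field $m\Phi$ is supported within $Cr$ of $x_*$, where $|p-p_*|\le Cr$. There we have
\[
 e^{-iKp_*\cdot x}\,m\Phi=m\,e^{iK(\zeta\cdot A-p_*\cdot x)}\,\bigl((e^{-iK\zeta\cdot x}\Psi)\circ A\bigr).
\]
For $K\ge r^{-2}$, each derivative of the right side costs at most a factor $CrK$. Taking four derivatives, we get
\[
 \sum_k|k-Kp_*|^8\,|\widehat{m\Phi}(k)|^2\le C(rK)^8|a|^2 .
\]
Since $|k-Kp_*|\ge K/\Lambda$ when $|k|\le\mu K$, this gives $\|(I-\Pi_{\mu K})(m\Phi)\|\le Cr^4|a|$. Integrating \eqref{pair}, we arrive at
\[
 r^3|a|^2\le Cr^4|a|^2+C|a|\bigl(\|\Pi_{\mu K}W(t)\|+\|w_0\|\bigr).
\]
It remains to fix $r$ with $Cr\le1/2$ and $r^4<\min\{\theta_0,\zeta_1/2\}$. \qed

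\subsection{Proof of Lemma~\ref{L1}}
By homogeneity, we may assume that $H=1$. By symmetry, it suffices to bound $u_1(z)$, which we assume is not zero. For a scalar trigonometric polynomial $\psi$, let
\[
 e=(\partial_2\psi,-\partial_1\psi,0),\qquad w=u\cdot\nabla e+e\cdot\nabla u .
\]
Then $B(u,e)=w-\nabla p$, where $p$ is holomorphic in the strip and
\[
 \Delta p=2\,\partial_iu_j\,\partial_je_i=:\mathcal A\psi .
\]
Using $u\cdot\nabla\nabla p+\nabla p\cdot\nabla u=\nabla(u\cdot\nabla p)+\omega\times\nabla p$, we find
\begin{equation}\label{split}
 (\curl\mathcal C(e))_3=\mathcal R\psi-\mathcal Tp,
\end{equation}
where
\[
 \mathcal R\psi=\bigl(\curl(u\cdot\nabla w+w\cdot\nabla u-V\cdot\nabla e-e\cdot\nabla V)\bigr)_3,
 \qquad\mathcal Tp=\bigl(\curl(\omega\times\nabla p)\bigr)_3 .
\]
Here $\mathcal A$, $\mathcal R$, and $\mathcal T$ are differential operators of orders $2$, $4$, and~$2$. The derivatives of their coefficients up to order six are bounded at $z$ by an absolute constant. The coefficient of $\partial_1^4$ in $\mathcal R$ is $-u_1^2$.

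The jets of order six at $z$ form the space $\CC^{84}$, while the harmonic polynomials of degree at most eight form a space of dimension~$81$. Hence there is a unit vector $(\kappa_\beta)_{|\beta|\le6}\in\CC^{84}$ which is orthogonal to the jet of $\mathcal Th$ for all such polynomials~$h$.

We look for polynomials $\psi_0$ and $p_0$, of degrees at most ten and eight, such that
\begin{equation}\label{system}
 \partial^\beta(\Delta p_0-\mathcal A\psi_0)(z)=0,\qquad
 \partial^\beta(\mathcal R\psi_0-\mathcal Tp_0)(z)=\kappa_\beta,\qquad|\beta|\le6 .
\end{equation}
As unknowns we take $X_\beta=\partial_1^2\partial^\beta p_0(z)$ and $Y_\beta=\partial_1^4\partial^\beta\psi_0(z)$ for $|\beta|\le6$. All the other derivatives at $z$ are set to zero. Order the multi-indices first by $|\beta|$ and then by $\beta_1$, and put $X_\beta$ just before~$Y_\beta$. The first left side in \eqref{system} equals $X_\beta$ plus a combination of earlier unknowns. The second equals $-u_1(z)^2Y_\beta$ plus a combination of earlier unknowns. The system is thus triangular, with bounded entries and determinant $u_1(z)^{168}$. By Cramer's rule, its solution is bounded by $C|u_1(z)|^{-168}$.

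By Vandermonde interpolation in each variable, there is a trigonometric polynomial $\psi$ with frequencies in $\{-5,\dots,5\}^3$ which has the same derivatives as $\psi_0$ at $z$ up to order ten. Since $|\im z|\le1$, the corresponding field $e$ is a complex combination of the $e_j$ with coefficients bounded by $C|u_1(z)|^{-168}$. Let $p$ be its pressure. By the first equation in \eqref{system}, the jet of order six of $\Delta(p-p_0)$ vanishes at~$z$. Thus the Taylor polynomial $h$ of $p-p_0$ of degree eight is harmonic. By \eqref{split} and the second equation, the jet of order six of $(\curl\mathcal C(e))_3$ equals $\kappa$ minus the jet of $\mathcal Th$. By orthogonality, its norm is at least~$1$. As $\mathcal C$ is linear in $e$, we conclude that $1\le C|u_1(z)|^{-168}S$. \qed

\subsection{Proof of Proposition~\ref{P2}}
Let $\xi$ denote the free variables, $\xi_l$ the block of those of level $l$, and $\Xi$ the cube in which $\xi$ varies. The block $\xi_l$ has $m_l\le J2^l$ entries. The force satisfies $|f|_1\le2$ on the complex polydisc
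\begin{equation}\label{polydisc}
 |\xi_{lij}|\le e^{l^3/2}.
\end{equation}
When only finitely many blocks are nonzero, Lemma~\ref{CK} shows that $u(t;\xi)$ is holomorphic and $2R$-regular there. For general $\xi\in\Xi$, the energy estimate shows that $u(t;\xi)$ is the $L^2$ limit of such truncations. The Schwarz lemma for $\lambda\mapsto u(t;\lambda\xi)$ on the disc $|\lambda|\le e^{n^6/2}$ gives~\eqref{close}. We prove \eqref{apriori} in three steps.

\smallskip
\emph{Step 1: holomorphy for all $\xi$.} Choose $H$ such that the event $|u(t;\xi)|_\sigma\le H$ has probability greater than $2^{-n^2}$. We claim that
\begin{equation}\label{step1}
 [u(t;\xi)]_{\sigma/2}\le H+8R\qquad\text{for all }\xi\in\Xi .
\end{equation}
Fix $k$ and a unit vector $w\in\CC^3$, and let $F(\xi)=w\cdot\hat u(t,k;\xi)$. Expand $F=\sum_dF_d$, where $d=(d_l)$ is finitely supported and $F_d$ is homogeneous of degree $d_l$ in~$\xi_l$. With $\langle d\rangle=\sum_l d_ll^3$, the Cauchy estimate on \eqref{polydisc} gives $|F_d|\le2Re^{-\langle d\rangle/2}$ on~$\Xi$. Let $P$ be the sum of the $F_d$ with $\langle d\rangle\le4\sigma|k|$. Then
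\[
 \sup_\Xi|F-P|\le2Re^{-\sigma|k|}\prod_{l\ge n^2}(1-e^{-l^3/4})^{-1}\le4Re^{-\sigma|k|}.
\]
The polynomial $P$ depends on finitely many blocks and has degree $D_l\le4\sigma|k|/l^3$ in~$\xi_l$.

Start from a point where $|P|$ is maximal on $\Xi$, and replace its blocks one at a time by independent uniformly distributed ones. Let $\lambda_l=2^{-l-1}$. By \eqref{BG}, conditionally on the earlier replacements, that of $\xi_l$ multiplies $|P|$ by less than $(\lambda_l/(4m_l))^{D_l}$ with probability at most~$\lambda_l$. Since $\sum_{l\ge n^2}\lambda_l=2^{-n^2}$, there is an outcome $\xi$ for which this never happens and $|u(t;\xi)|_\sigma\le H$. As $\log(4m_l/\lambda_l)\le2l$, we obtain
\[
 \sup_\Xi|P|\le(H+4R)e^{-\sigma|k|}\exp\Bigl(\sum_{l\ge n^2}\frac{8\sigma|k|}{l^2}\Bigr)\le(H+4R)e^{-\sigma|k|/2}.
\]
This proves \eqref{step1}. Note that we have no information on the size of~$H$.

\smallskip
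\emph{Step 2: improving the bound.} For real $\ell\ge n^2$, let $\Xi_\ell$ be the set of $\xi\in\Xi$ such that $\xi_l=0$ for all $l\ge\ell$. Denote by $\mathcal H(\ell,y)$ the statement
\[
 [u(t;\xi)]_y\le e^{\ell^4}\qquad\text{for all }\xi\in\Xi_\ell .
\]
Let $\ell'=\frac{699}{700}\ell\ge n^2$, let $y\in[\sigma/4,\sigma/2]$, and let $\beta=\sigma/\ell$. We prove that
\begin{equation}\label{descent}
 \mathcal H(\ell,y)\ \Longrightarrow\ \mathcal H(\ell',y-3\beta).
\end{equation}
Set
\[
 M=\ell^4,\qquad N=\lceil2M/\beta\rceil,\qquad h=2^{-(\ell+\ell')/2},\qquad I=[t-h,t].
\]
We have $N\le3\ell^5R$ and $R\le2^{\sqrt\ell}$. Hence, for large $n$, each fixed power of $NR$ occurring below is less than $2^{\ell/10^4}$.

Fix $\xi\in\Xi_{\ell'}$, write $u$ for the corresponding solution, and fix~$j$. Let $\mathcal L(s)=\nu\Delta-B(u(s),\cdot)$, and let $\mathcal S(s)$ be the propagator of $\partial_s-\mathcal L$ from time $s$ to time~$t$. Since $u$ is $2R$-regular, $\mathcal S(s)$ has norm at most $2$ on $L^2$ for $s\in[t_0,t]$. We study $G(s)=\mathcal S(s)e_j$, for which
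\begin{equation}\label{Gr}
 \partial_s^rG=\mathcal S(s)\,(\partial_s-\mathcal L(s))^re_j .
\end{equation}

We first bound these derivatives in the real domain. On $I$, only levels below $\ell'$ contribute to the force. Indeed, a frozen bump of level at least $n^2$ either ends before $t_0+2^{-n^2}<t-h$ or starts at $t$ or later. As $\chi$ is of Gevrey class two, $|\partial_s^af|_1\le(Ca^22^{\ell'})^a$ on $I$ for $a\ge1$.

We expand $(\partial_s-\mathcal L)^re_j$, replacing each $\partial_su$ by means of~\eqref{NS}. This gives at most $(Cr)^r$ terms. Each is built from at most $r+1$ factors $v_i$, taken among $e_j$, $u$, and the $\partial_s^af$, through at most $r$ of the operations $\nu\Delta$ and $(v,v')\mapsto\PP(v\cdot\nabla v')$. The orders $a$ add up to at most~$r$. The Fourier multiplier of such a term is at most $(1+\sum|k_i|)^{2r}$, where $k_i$ is the frequency of~$v_i$. Its $L^2$ norm is therefore at most $(CrR)^{2r}\prod|v_i|_{1/(2R)}$. We conclude that
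\begin{equation}\label{Gevrey}
 \|\partial_s^rG(s)\|\le\bigl((rR)^C2^{\ell'}\bigr)^r,\qquad s\in I,\quad r\ge1 .
\end{equation}

Now fix $|k|\le N$ and a unit vector $w\in\CC^3$. Let $G_k(s)=w\cdot\hat G(s,k)$, and let $P$ be its Taylor polynomial of degree $N$ at $s=t$. Since $h2^{\ell'}=2^{-\ell/1400}$, the bound \eqref{Gevrey} yields
\begin{equation}\label{Taylor}
 \sup_I|G_k-P|\le e^{-N}\le e^{M-y|k|}.
\end{equation}
Let $l=\lceil\ell\rceil-1$, so that $\ell'\le l<\ell$, and let $s_*$ be a point where $|P|$ is maximal on~$I$. Choose a dyadic interval $[i2^{-l},(i+1)2^{-l}]\subset I$ whose points are within $2^{1-l}$ of~$s_*$. Since $2^{-l}/h\le2^{1-\ell/1400}$, Markov's inequality gives $|P-P(s_*)|\le\frac12|P(s_*)|$ on this interval. Hence
\begin{equation}\label{bump}
 \sup_I|P|\le C2^l\Bigl|\int\chi(2^ls-i)P(s)\,ds\Bigr| .
\end{equation}

The variable $\xi_{lij}$ is free, and it vanishes at our point~$\xi$. Let $F(\lambda)$ be the value of $w\cdot\hat u(t,k)$ when this variable is changed to~$\lambda$. For $\lambda\in[-1,1]$, the new point lies in $\Xi_\ell$, so $|F(\lambda)|\le e^{M-y|k|}$ by $\mathcal H(\ell,y)$. By holomorphy on \eqref{polydisc}, $F$ differs on $[-1,1]$ from its Taylor polynomial of degree $N$ by at most $e^{-N}$. Markov's inequality gives $|F'(0)|\le2N^2e^{M-y|k|}$. On the other hand, Duhamel's formula reads
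\[
 F'(0)=\ep e^{-l^3}\int\chi(2^ls-i)G_k(s)\,ds .
\]
Together with \eqref{Taylor}, \eqref{bump}, and $\ep\ge1/R$, this shows that $\sup_I|P|\le CN^2R\,2^le^{l^3}e^{M-y|k|}$. Two more applications of Markov's inequality give
\begin{equation}\label{G2}
 |G_k''(t)|=|P''(t)|\le e^{M+2\ell^3-y|k|},\qquad|k|\le N .
\end{equation}

From now on, all functions are evaluated at time~$t$. By \eqref{Gr} and \eqref{NS},
\[
 G''=\mathcal L^2e_j+B(\nu\Delta u-V+f,e_j).
\]
The part of this expression which is quadratic in $u$ is the bracket $\mathcal C(e_j)$ of~\eqref{bracket}. The remainder is affine in $u$, so its Fourier coefficients are at most $C(1+|k|)^4e^{M-y|k|}$. Thus \eqref{G2} bounds the modes $|k|\le N$ of $\mathcal C(e_j)$. For $|k|>N$, we use only \eqref{norms}, the bound $[u]_y\le e^M$, and $\beta N\ge2M$:
\[
 |\widehat{\mathcal C(e_j)}(k)|\le\beta^{-C}e^{2M-(y-\beta)|k|}\le\beta^{-C}e^{-(y-2\beta)|k|}.
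\]
It follows that, for $|\im z|\le y-3\beta$, $|\alpha|\le9$, and all $j$,
\[
 |\partial^\alpha u(z)|\le e^{M+\ell^3},\qquad
 |\partial^\alpha V(z)|\le e^{2M+2\ell^3},\qquad
 |\partial^\alpha\mathcal C(e_j)(z)|\le e^{M+3\ell^3}.
\]
The last bound contains $e^M$, although the bracket is quadratic. Lemma~\ref{L1} now gives
\[
 |u(z)|\le\exp\Bigl(\frac{167}{168}\,\ell^4+2\ell^3\Bigr)
 \le\exp\Bigl(\frac{174}{175}\,\ell^4\Bigr)\le e^{(\ell')^4}.
\]
By \eqref{norms}, this is $\mathcal H(\ell',y-3\beta)$, and \eqref{descent} is proven.

\smallskip
\emph{Step 3: iteration.} Let $\ell_q=(700/699)^qn^2$. By \eqref{step1}, the statement $\mathcal H(\ell_q,\sigma/2)$ holds for some large integer~$q$. We apply \eqref{descent} $q$ times. The total loss of radius is at most
\[
 \sum_{q\ge1}\frac{3\sigma}{\ell_q}\le\frac{2100\,\sigma}{n^2}\le\frac\sigma4,
\]
whatever the value of~$H$. We arrive at $\mathcal H(n^2,\sigma/4)$. Since $\Xi_{n^2}=\{0\}$, this is~\eqref{apriori}. \qed

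\section{Conclusions}
The classical persistence theorems show that a vanishing strip of analyticity signals a blow-up. We have proven the converse, with rates, in two settings: for the unforced Euler equations with a randomly perturbed datum, and for the Euler and Navier--Stokes equations with any datum and a weak random force. The estimates also apply to regular flows, where they bound the distance to the nearest complex singularity by a real length scale.

We have not constructed a blow-up, and our results do not apply to an individual unperturbed solution, such as the exact Taylor--Green vortex. The flow \eqref{shear} shows that \eqref{main1} and \eqref{main2} cannot hold for all such solutions, but it does not exclude that a \emph{finite-time} singularity always forces $\liminf_{t\to T}\delta(t)=0$. We leave this question open, as well as the case of the unforced Navier--Stokes equations with random data. Since the proof of Lemma~\ref{L1} uses only the local equation for the pressure, it may also be useful near a boundary, where it could complement the lower bounds of \cite{KLS,IKS}.

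\end{document}
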